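\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem*{mainagain}{Theorem \ref{main}}
\newtheorem*{secondagain}{Theorem \ref{second}}

\begin{document}

\title{A short proof that tree-chromatic number and path-chromatic number differ}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{path-chromatic number} of a graph is the least $k$ for which it has a path-decomposition whose bags all induce $k$-colorable subgraphs. Allowing tree-decompositions gives the \emph{tree-chromatic number}. Huynh and Kim separated these two parameters by determining the path-chromatic number of a graph $R_m(G)$ built from a given graph $G$. We give a short proof of their theorem under its original hypotheses. The key step consists of two applications of the pigeonhole principle. They also proved that performing their construction twice always raises the path-chromatic number. By a different argument, we show that Mycielski's construction suffices for the first of the two rounds.
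\end{abstract}

\section{Introduction}

A \emph{tree-decomposition} of a graph $G$ assigns a \emph{bag} $B_t\subseteq V(G)$ to each node $t$ of a tree so that
\begin{itemize}
\item the two ends of each edge lie in a common bag, and
\item the nodes whose bags contain any given vertex form a non-empty subtree.
\end{itemize}
When the tree is a path, we speak of a \emph{path-decomposition} and list its bags in order. For $U\subseteq V(G)$ we write $\chi(U)$ for $\chi(G[U])$, and the \emph{chromatic number} of a decomposition is the largest value of $\chi(B_t)$. Seymour \cite{Seymour} defined the \emph{tree-chromatic number} $\chi_T(G)$ and the \emph{path-chromatic number} $\chi_P(G)$ as the least chromatic number of a tree-decomposition and of a path-decomposition of $G$, respectively. Neither increases on passing to a subgraph.

Let $\sigma=v_1,\dots,v_n$ be an enumeration of $V(G)$. For $j\in[n]=\{1,\dots,n\}$, put
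\[
U_j=\{v_p \mid p\ge j \text{ and } v_p \text{ has a neighbor in } \{v_1,\dots,v_j\}\},
\qquad X_j=U_j\cup\{v_j\}.
\]
An edge $v_jv_p$ with $j<p$ lies in $X_j$, and the sets containing $v_p$ form a consecutive run ending at $X_p$. So $X_1,\dots,X_n$ is a path-decomposition, which we denote by $P_\sigma$. Call a vertex a \emph{source} if it has no earlier neighbor in $\sigma$. The sources are pairwise non-adjacent, each of them lies in only one bag, and $U_j$ is the set of non-sources in $X_j$.

Following Huynh and Kim \cite{HK}, we call $\sigma$ \emph{special} if $P_\sigma$ has chromatic number $\chi_P(G)$, and $v_j$ is a source whenever $\chi(X_j)=\chi_P(G)$. These two conditions can be merged into one.

\begin{LEM}\label{special}
Let $\chi_P(G)=k$. An enumeration of $V(G)$ is special if and only if $\chi(U_j)\le k-1$ for all $j$.
\end{LEM}

The proof is at the end of this section. The graph $R_m(G)$ of \cite{HK} has vertex set $([m]\times V(G))\cup\{a_1,\dots,a_m\}$ and two kinds of edges:
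\begin{itemize}
\item $(i,u)$ is adjacent to $(i',v)$ when $i\ne i'$ and $uv\in E(G)$, and
\item $a_i$ is adjacent to $(i,v)$ for all $v\in V(G)$.
\end{itemize}
We call $\{i\}\times V(G)$ \emph{row $i$}, the vertex $a_i$ its \emph{apex}, and $[m]\times\{v\}$ \emph{column $v$}. Our main purpose is to give a simple proof of the following result.

\begin{THM}[Huynh and Kim \cite{HK}]\label{main}
Let $G$ be an $n$-vertex graph with $\chi_P(G)=k\ge2$, and let $m\ge n+k+2$. Then $\chi_P(R_m(G))$ equals $k$ if $V(G)$ has a special enumeration, and equals $k+1$ if it has none.
\end{THM}

The second theorem of \cite{HK} states that $\chi_P(R_\ell(R_m(G)))>k$ when $m\ge n+k+2$ and $\ell\ge m(n+1)+k+3$. We prove a stronger statement. The \emph{Mycielskian} $M(G)$ \cite{Mycielski} arises from $G$ by adding, for each vertex $v$, a \emph{twin} $v'$ adjacent to the neighbors of $v$ in $G$, and then one vertex $a$ adjacent to all the twins.

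\begin{THM}\label{second}
Let $G$ be an $n$-vertex graph with $\chi_P(G)=k$, and let $\ell\ge 2n+k+3$. Then $\chi_P(R_\ell(M(G)))>k$. Consequently, $\chi_P(R_\ell(R_m(G)))>k$ for all $m\ge n+1$.
\end{THM}

We thus recover both applications in \cite{HK}. The first answered Seymour's question of whether $\chi_T$ and $\chi_P$ always agree.

\begin{COR}\label{differ}
For each $c\ge1$, infinitely many $c$-connected graphs have tree-chromatic number $2$ and path-chromatic number $3$.
\end{COR}

The second concerns the \emph{Mycielski graphs}, given by $M_2=K_2$ and $M_{r+1}=M(M_r)$.

\begin{COR}\label{myc}
The sequence $\chi_P(M_r)$ is unbounded.
\end{COR}

Barrera-Cruz et al.\ \cite{BFMMSTT} later used Ramsey theory on binary trees to show that $\chi_P$ is unbounded on graphs with $\chi_T=2$. Their work concerns other graphs; it does not give Theorem~\ref{main}, and we do not recover their result. See \cite{HRWY} for a survey. The only earlier proof of Theorem~\ref{main} that we know is the original one.

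Several ingredients come from that proof: the forward implication of Lemma~\ref{special}, the upper bounds on $\chi_P(R_m(G))$ in slightly modified form, and the idea of ordering $V(G)$ by the first vertex to leave each column. The derivation of the corollaries also follows \cite{HK}. The recoloring of one color class is Mycielski's \cite{Mycielski}, and choosing a color that is repeated in a column is a standard device for products with complete graphs.

The simplification is in the lower bound. Huynh and Kim normalize the given decomposition, prove lemmas on embedding subgraphs of $G$ and on rows that see every color, and show that the resulting enumeration is optimal. They then bound the number of apexes that leave early, and treat the late apexes separately. We need none of these steps. Lemma~\ref{special} leaves a single inequality to prove, in an arbitrary path-decomposition. Its proof uses only that, among $2k+1$ apexes, some $k+1$ can be reached in the same direction from a given bag, and that among $k+1$ vertices two share a color. Our proof of Theorem~\ref{second} is different from theirs, and takes place inside $M(G)$ once Theorem~\ref{main} has been applied.

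Section~\ref{sec:cor} contains the proofs of the corollaries, and Section~\ref{sec:proofs} those of the theorems.

\begin{proof}[Proof of Lemma~\ref{special}]
Suppose $\chi(U_j)\le k-1$ for all $j$. Then $\chi(X_j)\le k$, with strict inequality if $v_j$ is not a source, since then $X_j=U_j$. As no path-decomposition has chromatic number below $k$, the enumeration is special.

Conversely, suppose it is special and $U_j\neq\emptyset$. If $v_p$ is the first vertex of $U_j$, then $U_j\subseteq X_p$ and $v_p$ is not a source. Hence $\chi(U_j)\le\chi(X_p)\le k-1$.
\end{proof}

\section{Obtaining the Corollaries}\label{sec:cor}

In this section we take Theorems~\ref{main} and~\ref{second} for granted.

\begin{proof}[Proof of Corollary~\ref{differ}]
Let $C$ be a cycle of odd length $n\ge\max\{c,5\}$, with vertex set $V$. Let $m\ge n+4$ and $H=R_m(C)$. Fix $w\in V$, and let $N$ be the set of its two neighbors.

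The bags $N\cup\{w\}$ and $V\setminus\{w\}$ show that $\chi_P(C)=2$. In any enumeration of $V$ the sources are independent, so, as $C$ is not bipartite, some two non-sources are adjacent. They lie in a common set $U_j$. By Lemma~\ref{special} no enumeration is special, and Theorem~\ref{main} gives $\chi_P(H)=3$.

Next take a star with central bag $[m]\times(V\setminus\{w\})$ and, for each $i\in[m]$, a leaf bag $\{a_i\}\cup(\{i\}\times V)\cup([m]\times N)$. The only vertices outside the central bag are the $a_i$ and $(i,w)$, and each lies in just one leaf bag, together with all its neighbors. So this is a tree-decomposition. The central bag is bipartite because $C-w$ is. The $i$th leaf bag is bipartite with row $i$ as one side, because $N$ is independent. Thus $\chi_T(H)=2$.

Finally, delete fewer than $n$ vertices from $H$. Some row survives entirely, along with its apex, and they induce a star. Every surviving vertex of another row has a neighbor in this star, and every surviving apex has a surviving neighbor. Hence $H$ is $n$-connected.
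\end{proof}

\begin{proof}[Proof of Corollary~\ref{myc}]
Applying $M$ to a graph $H$ a total of $\ell$ times produces a graph containing $R_\ell(H)$. Indeed, the twins of $V(H)$ added in round $i$ serve as row $i$, and the vertex $a$ of that round serves as $a_i$. So $M_{r+1+\ell}$ contains $R_\ell(M(M_r))$. By Theorem~\ref{second}, $\chi_P(M_{r+1+\ell})>\chi_P(M_r)$ for all large $\ell$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}\label{sec:proofs}

Both proofs use the following elementary property of path-decompositions.

\begin{LEM}\label{nearest}
Let $B$ be a bag of a path-decomposition, and let $Z$ consist of one vertex or of two adjacent vertices. Let $B'$ be the bag nearest to $B$ that meets $Z$, possibly $B$ itself. Then each vertex of $B$ with a neighbor in $Z$ lies in all bags from $B$ to $B'$.
\end{LEM}

\begin{proof}
Such a vertex lies in a bag $B''$ that meets $Z$, and hence in all bags from $B$ to $B''$. The bags meeting $Z$ are consecutive, so $B'$ is among these.
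\end{proof}

\begin{mainagain}
Let $G$ be an $n$-vertex graph with $\chi_P(G)=k\ge2$, and let $m\ge n+k+2$. Then $\chi_P(R_m(G))$ equals $k$ if $V(G)$ has a special enumeration, and equals $k+1$ if it has none.
\end{mainagain}

\begin{proof}
Let $A=\{a_1,\dots,a_m\}$. One vertex from each column, taken in distinct rows, gives a copy of $G$, so $\chi_P(R_m(G))\ge k$. Replacing each bag $B$ of an optimal path-decomposition of $G$ by $A\cup([m]\times B)$ shows that $\chi_P(R_m(G))\le k+1$. The theorem therefore follows from two claims.

\begin{clm}
If $V(G)$ has a special enumeration $v_1,\dots,v_n$, then $\chi_P(R_m(G))\le k$.
\end{clm}

\begin{proof}[Subproof]
List the sets
\[
Y_{j,i}=A\cup([m]\times U_j)\cup\{(i,v_j)\}\qquad(j\in[n],\ i\in[m])
\]
in lexicographic order of $(j,i)$. If $v_p$ is a source, then $(i,v_p)$ lies only in $Y_{p,i}$. Otherwise it lies in exactly those $Y_{j,i'}$ with $v_p\in X_j$, and these are consecutive. Moreover, $Y_{j,i}$ contains every edge from $(i,v_j)$ to its apex or to a column $v_p$ with $p>j$. So we have a path-decomposition.

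To color $Y_{j,i}$, color $U_j$ from $[k-1]$ by Lemma~\ref{special}, and copy this coloring to each row other than $i$. Give $a_i$ the color $1$, and give row $i$ and all other apexes the color $k$.
\end{proof}

\begin{clm}
If $\chi_P(R_m(G))\le k$, then $V(G)$ has a special enumeration.
\end{clm}

\begin{proof}[Subproof]
Let $B_1,\dots,B_s$ be a path-decomposition of $R_m(G)$ with $k$-colorable bags. In each column $v$, choose a vertex $(f(v),v)$ whose last bag is earliest, and let $B_{e(v)}$ be that bag. Enumerate $V(G)$ so that $e(v_1)\le\dots\le e(v_n)$. Fix $j$, and put $U=U_j$ and $t=e(v_j)$. By Lemma~\ref{special}, it suffices to color $U$ with $k-1$ colors. We may assume that $|U|\ge k$, and so $n-j\ge k-1$. Then the set $I=[m]\setminus\{f(v_1),\dots,f(v_j)\}$ satisfies
\[
|I|\ge m-j\ge (n-j)+k+2\ge 2k+1.
\]

We first note that $I\times U\subseteq B_t$. Let $(i,u)\in I\times U$, and let $v_q$ be a neighbor of $u$ with $q\le j$. Then $(i,u)$ is adjacent to $(f(v_q),v_q)$, so it lies in a bag of index at most $e(v_q)\le t$. Its last bag has index at least $e(u)\ge t$. Hence it lies in $B_t$.

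For $i\in I$, let $B_{t_i}$ be the bag nearest to $B_t$ that contains $a_i$. By Lemma~\ref{nearest}, $\{i\}\times U$ lies in all bags from $B_t$ to $B_{t_i}$. Since $|I|\ge2k+1$, there is a set $J\subseteq I$ of size $k+1$ on which either always $t_i\le t$ or always $t_i\ge t$. Choose $h\in J$ with $t_h$ closest to $t$. Then $B_{t_h}$ contains both $J\times U$ and $a_h$.

Color this bag from $[k]$ so that $a_h$ has color $k$. For each $u\in U$, some color $c(u)$ occurs twice on $J\times\{u\}$. If $w\in U$ is adjacent to $u$, then every vertex of $J\times\{w\}$ is adjacent to one of these two vertices, so
\begin{equation}\label{absent}
c(u)\text{ does not occur on }J\times\{w\}.
\end{equation}
Let $\psi(u)$ be $c(u)$ if $c(u)\ne k$, and the color of $(h,u)$ otherwise. In both cases $\psi(u)$ occurs on $J\times\{u\}$ and differs from $k$. For adjacent $u,w\in U$, \eqref{absent} gives $c(u)\ne c(w)$, so we may assume $c(u)\neq k$. Then $\psi(u)=c(u)\ne\psi(w)$, again by \eqref{absent}. Thus $\psi$ is a $(k-1)$-coloring of $U$.
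\end{proof}

Both claims hold, and the theorem is proved.
\end{proof}

It remains to prove Theorem~\ref{second}. The point is that a special enumeration of $M(G)$ would save one color in $G$.

\begin{secondagain}
Let $G$ be an $n$-vertex graph with $\chi_P(G)=k$, and let $\ell\ge 2n+k+3$. Then $\chi_P(R_\ell(M(G)))>k$. Consequently, $\chi_P(R_\ell(R_m(G)))>k$ for all $m\ge n+1$.
\end{secondagain}

\begin{proof}
If $m\ge n+1$, then a copy of $G$ in the first $n$ rows, together with row $m$ and $a_m$, forms a copy of $M(G)$ in $R_m(G)$. So the second assertion follows from the first.

Suppose that $\chi_P(R_\ell(M(G)))\le k$. This graph has an edge, so $k\ge2$. It contains $M(G)$, which contains $G$, so all three graphs have path-chromatic number $k$. Since $M(G)$ has $2n+1$ vertices, Theorem~\ref{main} gives a special enumeration of $V(M(G))$. Let $X_j$ and $U_j$ be its associated sets, and let $S$ be the set of its sources that belong to $V(G)$. By Lemma~\ref{special}, the sets $D_j=U_j\cap V(G)$ form a path-decomposition of $G-S$ with $(k-1)$-colorable bags.

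For each $v\in S$ we will find $t$ such that $D_t$ contains the neighbors of $v$ in $G$ and $\chi(D_t\cup\{v\})\le k-1$. As $S$ is independent, inserting each bag $D_t\cup\{v\}$ just after $D_t$ will then give $\chi_P(G)\le k-1$, a contradiction.

Let $W=\{u,u'\mid uv\in E(G)\}$ be the set of neighbors of $v$ in $M(G)$. Then $W$ contains no source, and lies in the unique bag $X_p$ containing $v$. Every vertex of $W$ has a neighbor in $Z=\{a,v'\}$, and $a$ is adjacent to $v'$. Let $X_t$ be the bag nearest to $X_p$ that meets $Z$. By Lemma~\ref{nearest}, $W\subseteq U_t$. Also $U_t$ meets $Z$: if a vertex of $Z\cap X_t$ is a source, then $X_t$ is its only bag and so contains the other vertex of $Z$, which is not a source.

Take a $(k-1)$-coloring $\phi$ of $U_t$ and restrict it to $D_t$. If $v'\in U_t$, give $v$ the color $\phi(v')$. Otherwise $a\in U_t$. In this case give $v$ the color $\phi(a)$, and recolor each neighbor $u\in D_t$ of $v$ having that color with $\phi(u')$. The recolored vertices are pairwise non-adjacent, and $u'$ is adjacent to $a$ and to all neighbors of $u$ in $G$. In either case we obtain a $(k-1)$-coloring of $D_t\cup\{v\}$.
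\end{proof}

\end{document}
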